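\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\iss}{\mathsf{iss}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Tr}{\operatorname{\mathsf{Tr}}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Img}{\operatorname{\mathsf{Im}}}
\newcommand{\diag}{\operatorname{\mathsf{diag}}}
\newcommand{\vtx}[1]{*+[o][F-]{\scriptstyle{#1}}}

\begin{document}

\title{Smooth quiver quotients and contraction of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Bocklandt's classification of the quiver settings with a smooth quotient variety. One induction, which contracts an oriented cycle at each step, treats all dimension vectors and all configurations of loops together.
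\end{abstract}

\maketitle

\section{Introduction and motivation}

Quotient varieties of quivers serve as local models for many moduli spaces of representations. It is therefore useful to know for which quivers $Q$ and dimension vectors $\alpha$ the quotient $\iss_\alpha Q$ is smooth or, equivalently, has a polynomial coordinate ring. Such a setting $(Q,\alpha)$ is called \emph{coregular}.

Bocklandt \cite{B} answered this question by means of three reduction steps. For a vertex $v$, let $\ell_v$ be the number of loops at $v$, and put
\[
i_v=\sum_{a:\,u\to v,\ u\ne v}\alpha_u,\qquad
o_v=\sum_{a:\,v\to w,\ w\ne v}\alpha_w,
\]
where both sums run over arrows.

\begin{thm}[Bocklandt]\label{main}
Let $(Q,\alpha)$ be a genuine strongly connected quiver setting. Apply the following steps, in any order, until none is possible.
\begin{enumerate}
\item[$\cR_I$] If $\ell_v=0$, $\min(i_v,o_v)\le\alpha_v$ and $v$ is not the only vertex, delete $v$ and replace each path $u\to v\to w$ by an arrow $u\to w$.
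\item[$\cR_{II}$] If $\alpha_v=1$ and $\ell_v\ge1$, delete the loops at $v$.
\item[$\cR_{III}$] If $\alpha_v=k\ge2$, $\ell_v=1$ and $i_v=1$ (resp.\ $o_v=1$), delete the loop and replace the one other arrow entering (resp.\ leaving) $v$ by $k$ parallel copies.
\end{enumerate}
Then $(Q,\alpha)$ is coregular exactly when the result is one of
\vspace{.5cm}
\[
\xymatrix{\vtx{k}}\hspace{2cm}
\xymatrix{\vtx{k}\ar@(lu,ru)}\hspace{2cm}
\xymatrix{\vtx{2}\ar@(lu,ru)\ar@(ld,rd)}
\]
\vspace{.3cm}
\end{thm}

The hard part is to show that all other end results are singular. The proof in \cite{B} has separate arguments for settings with loops, for loop-free settings with a vertex of dimension at least $2$, and for $\alpha=(1,\dots,1)$. It depends on the classification of the symmetric coregular settings \cite{Bsym} and on three theorems of Le Bruyn and Procesi \cite{LBP}: generation of the invariants by traces, the description of the dimension vectors of simple representations, and the local quiver theorem, which rests on Luna's slice theorem. Jo\'o \cite[Section 4]{J} found and repaired an error in the case $\alpha=(1,\dots,1)$.

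Our proof uses none of these four results and does not separate the three cases. It rests on the observation that the three steps and the three final settings are all governed by one inequality,
\begin{equation}\label{key}
\min(i_v,o_v)+(\ell_v-1)(\alpha_v-1)\le1 .
\end{equation}
We contract an oriented cycle by splitting off an eigenline along it. This preserves coregularity and leaves the left side of \eqref{key} unchanged at the old vertices. If \eqref{key} fails everywhere, repeated contraction leads to a ring of invariants without unique factorization.

The closest earlier argument is Jo\'o's repair. For $\alpha=(1,\dots,1)$ it glues the vertices of a cycle and allows one exceptional vertex in an induction; see also \cite[Section 3]{BLS}. We borrow both ideas. Our contraction is a particular local quiver setting in the sense of \cite{LBP}, simple enough to be handled by linear algebra. For a loop-free vertex of maximal dimension, the numbers behind \eqref{key} occur as arrow counts of a local quiver in \cite[Section 5]{B} and \cite[Section 3]{BLS}. What we add is their use at all vertices, with or without loops, as quantities conserved under contraction.

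\section{Quiver representations}

A \emph{quiver} $Q$ is a finite directed graph, with loops and multiple arrows allowed. An arrow $a$ goes from $s(a)$ to $t(a)$. The quiver is \emph{strongly connected} if each vertex can be reached from each other one by an oriented path. An oriented cycle is \emph{primitive} if it visits no vertex twice; in particular a loop is a primitive cycle.

A \emph{setting} $(Q,\alpha)$ attaches a dimension $\alpha_v$ to each vertex, and we write $|\alpha|=\sum_v\alpha_v$. All our settings are \emph{genuine}, meaning that $\alpha_v\ge1$ for every $v$. The group $\GL_\alpha=\prod_v\GL_{\alpha_v}(\C)$ acts by base change on
\[
\Rep_\alpha Q=\bigoplus_a\mathsf{Mat}_{\alpha_{t(a)}\times\alpha_{s(a)}}(\C),
\qquad (gW)_a=g_{t(a)}W_ag_{s(a)}^{-1}.
\]
The invariant polynomials form a finitely generated graded ring $\C[\iss_\alpha Q]$, the coordinate ring of the variety $\iss_\alpha Q$. If this variety is smooth at the image of $0$, then the setting is coregular. Indeed, let $\mathfrak m$ be the ideal of that point. Homogeneous lifts of a basis of $\mathfrak m/\mathfrak m^2$ generate the ring, and by smoothness their number is its dimension.

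Transposing all matrices shows that reversing all arrows does not affect the ring of invariants. This exchanges $i_v$ and $o_v$, and we refer to it as \emph{duality}.

We will compute invariants from normal forms, using a standard remark.

\begin{lemma}\label{section}
Let a group $G$ act linearly on $E$. Let $\pi:E\to\C^n$ be an invariant polynomial map and $\sigma:\C^n\to E$ a polynomial map with $\pi\sigma=\mathrm{id}$. If $\sigma\pi(e)\in\overline{Ge}$ for all $e$ in a dense subset of $E$, then the components of $\pi$ freely generate $\C[E]^G$.
\end{lemma}

\begin{proof}
They are algebraically independent because $\pi$ is onto. An invariant $f$ agrees with $(f\circ\sigma)\circ\pi$ on a dense set, hence everywhere.
\end{proof}

The next lemma is classical, and so are the normal forms in its proof.

\begin{lemma}\label{three}
The three settings pictured in Theorem \ref{main} are coregular.
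\end{lemma}

\begin{proof}
Without loops the ring is $\C$. For one loop, use Lemma \ref{section} with the characteristic polynomial as $\pi$ and the companion matrix as $\sigma$.

Now let $X,Y$ be $2\times2$ matrices without a common eigenvector; such pairs form a dense open set. Order their eigenvalues $x_1,x_2$ and $y_1,y_2$ in any way. In a suitably scaled basis consisting of an $x_1$-eigenvector of $X$ and a $y_2$-eigenvector of $Y$,
\[
X=\begin{pmatrix}x_1&1\\0&x_2\end{pmatrix},\qquad
Y=\begin{pmatrix}y_1&0\\z-x_1y_1-x_2y_2&y_2\end{pmatrix},\qquad z=\Tr XY .
\]
On this family an invariant is a polynomial in $x_1,x_2,y_1,y_2,z$. Since the orderings were arbitrary, it is symmetric in the $x_i$ and in the $y_i$. So the invariant is a polynomial in $\Tr X$, $\det X$, $\Tr Y$, $\det Y$ and $\Tr XY$. These five functions take arbitrary values on the family, so they are algebraically independent.
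\end{proof}

\section{Reduction steps}

Each step lowers the number of vertices, or keeps it and lowers the number of loops. Every sequence of steps therefore ends, in a setting that we call \emph{reduced}. The steps clearly preserve strong connectedness. To see that they respect coregularity we use the invariants from \cite[Section 3]{B}, together with Lemma \ref{section}.

\begin{lemma}\label{steps}
If one step turns $(Q,\alpha)$ into $(Q',\alpha')$, then $\iss_\alpha Q\cong\iss_{\alpha'}Q'\times\C^n$ for some $n\ge0$. Hence both settings are coregular or neither is.
\end{lemma}

\begin{proof}
For $\cR_{II}$ this holds because $\GL_\alpha$ acts trivially on the deleted loops. For the other steps we may assume by duality that the condition is on $i_v$. Put $k=\alpha_v$. Leaving loops aside, collect the arrows entering $v$ in a $k\times i_v$ matrix $M$ and those leaving $v$ in an $o_v\times k$ matrix $N$. We first divide by the factor $\GL_k$ at $v$, which acts trivially on the arrows away from $v$.

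For $\cR_I$ we have $i_v\le k$. Take
\[
\pi(M,N)=NM,\qquad
\sigma(C)=\left(\begin{pmatrix}I\\0\end{pmatrix},\ (C\ \ 0)\right).
\]
If $M$ is injective, a base change brings it to $\binom I0$. Then $N=(C\ \ D)$ with $C=NM$, and $\diag(I,\varepsilon^{-1}I)$ fixes $M$ and replaces $D$ by $\varepsilon D$. Letting $\varepsilon\to0$ shows that Lemma \ref{section} applies. Under the remaining factors of $\GL_\alpha$, the blocks of $NM$ transform as the new arrows of $Q'$. So the claim holds with $n=0$.

For $\cR_{III}$ the matrix $M$ is a column. Let $X$ be the matrix of the loop, and take
\begin{align*}
\pi(X,M,N)&=\bigl(\det(x-X),\ N\cdot(M\ \ XM\ \cdots\ X^{k-1}M)\bigr),\\
\sigma(p,C)&=(\text{companion matrix of }p,\ (1,0,\dots,0)^T,\ C).
\end{align*}
Generically $M,XM,\dots,X^{k-1}M$ is a basis, and in this basis $(X,M,N)$ becomes $\sigma\pi(X,M,N)$. So Lemma \ref{section} applies again. The $k$ coefficients of the characteristic polynomial are $\GL_\alpha$-invariant. The blocks of the columns $NX^jM$ transform as the arrows created by applying $\cR_I$ to $Q'$ at $v$, which is allowed because $\ell_v=0$ and $i_v=k$ in $Q'$. By the case of $\cR_I$, the claim holds with $n=k$.
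\end{proof}

\section{The local quiver setting of a cycle}

\begin{defn}
Let $c$ be a primitive cycle of $Q$. The \emph{contraction} $(\bar Q,\bar\alpha)$ of $(Q,\alpha)$ along $c$ is made as follows.
\begin{enumerate}
\item Keep all arrows, and lower the dimension of each vertex on $c$ by $1$.
\item Add a vertex $*$ of dimension $1$ with a loop $\lambda$.
\item For each arrow $u\to w$ of $Q$ that does not belong to $c$, add an arrow $*\to w$ if $u$ is on $c$, an arrow $u\to *$ if $w$ is on $c$, and in addition a loop at $*$ if both are.
\item Delete the vertices of dimension $0$ with their arrows. The other vertices of $Q$ are said to \emph{survive}.
\end{enumerate}
\end{defn}

In the example below we contract first a loop and then the cycle of length $2$. Loops at vertices of dimension $1$ are not drawn.
\vspace{.5cm}
\[
\xymatrix{\vtx{3}\ar@(lu,ru)\ar@(ld,rd)}
\qquad\longrightarrow\qquad
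\xymatrix{\vtx{1}\ar@/^/[r]&\vtx{2}\ar@/^/[l]\ar@(lu,ru)\ar@(ld,rd)}
\qquad\longrightarrow\qquad
\xymatrix{\vtx{1}\ar@2@/^/[r]&\vtx{1}\ar@2@/^/[l]}
\]
\vspace{.3cm}

The following lemma is a special case of the local quiver theorem \cite[Theorem 5]{LBP}. We prove it directly.

\begin{lemma}\label{contract}
A contraction of a coregular setting is coregular.
\end{lemma}

\begin{proof}
Let $c$ consist of the arrows $c_j:v_j\to v_{j+1}$ for $1\le j\le m$, with indices modulo $m$. For $W\in\Rep_\alpha Q$, let $X_j$ be the endomorphism of $\C^{\alpha_{v_j}}$ obtained by going once around $c$. Write $\C^{\alpha_{v_j}}=\C\oplus\C^{\alpha_{v_j}-1}$, and call $W$ \emph{split} if
\[
W_{c_j}=\diag(1,W'_j)\quad(j<m),\qquad W_{c_m}=\diag(\lambda,W'_m).
\]
Cutting all matrices into blocks identifies the split representations with $\Rep_{\bar\alpha}\bar Q$. It identifies $\GL_{\bar\alpha}$ with the group of those $g\in\GL_\alpha$ for which the $g_{v_j}$ are block diagonal with a common upper left entry. For split $W$ we have $X_1=\diag(\lambda,X')$, and $h=\lambda\det(\lambda-X')$ is a $\GL_{\bar\alpha}$-invariant function.

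Put $R=\C[\iss_\alpha Q]$ and $p(x)=\det(x-X_1)\in R[x]$. Consider the variety
\[
Z=\{(W,x)\in\Rep_\alpha Q\times\C\ :\ p(x)=0,\ xp'(x)\ne0\}
\]
of representations with a chosen nonzero simple eigenvalue of $X_1$. We compute its ring of invariants in two ways.

First, $\C[Z]$ arises from $\C[\Rep_\alpha Q][x]/(p)$ by inverting the invariant $xp'(x)$. As $p$ is monic, the latter ring is free over $\C[\Rep_\alpha Q]$ with a basis of powers of $x$. Hence
\[
\C[Z]^{\GL_\alpha}=\bigl(R[x]/(p)\bigr)\bigl[1/(xp'(x))\bigr].
\]
Since $R$ is a polynomial ring and $p'(x)$ is inverted, this ring is smooth by the Jacobian criterion.

Second, let $(W,x)\in Z$. Products $MN$ and $NM$ have the same nonzero eigenvalues with the same multiplicities, so $x$ is a simple eigenvalue of every $X_j$. Thus
\[
\C^{\alpha_{v_j}}=\Ker(X_j-x)\oplus\Img(X_j-x),
\]
where the first summand is a line. The arrows of $c$ respect these decompositions because $W_{c_j}X_j=X_{j+1}W_{c_j}$. Choose $e_1\ne0$ in $\Ker(X_1-x)$ and put $e_{j+1}=W_{c_j}e_j$ for $j<m$. Then $W_{c_m}e_m=xe_1\ne0$, so no $e_j$ vanishes. Complete each $e_j$ by a basis of $\Img(X_j-x)$, and take any bases at the vertices off $c$. These are exactly the bases in which $W$ is split with $\lambda=x$. Any two choices differ by an element of $\GL_{\bar\alpha}$. Locally on $Z$ the choice can be made regularly, because each $X_j-x$ has constant rank.

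Embed the open set $\{h\ne0\}\subset\Rep_{\bar\alpha}\bar Q$ in $Z$ by $W\mapsto(W,\lambda)$. By the previous paragraph, each $\GL_{\bar\alpha}$-invariant regular function on this set extends uniquely to a $\GL_\alpha$-invariant regular function on $Z$. So restriction gives
\[
\C[Z]^{\GL_\alpha}\cong\C[\iss_{\bar\alpha}\bar Q][1/h].
\]

It follows that $\iss_{\bar\alpha}\bar Q$ is smooth wherever $h\ne0$. This includes the point where $\lambda=1$ and all other arrows vanish. The translation $\lambda\mapsto\lambda-1$ commutes with $\GL_{\bar\alpha}$ and moves this point to $0$, so $(\bar Q,\bar\alpha)$ is coregular.
\end{proof}

We turn to the numbers that contraction conserves.

\begin{defn}
For a vertex $v$ put
\[
d^-_v=i_v+(\ell_v-1)(\alpha_v-1),\qquad d^+_v=o_v+(\ell_v-1)(\alpha_v-1).
\]
We call $v$ \emph{thick} if $d_v^-\ge2$ and $d_v^+\ge2$, that is, if \eqref{key} fails at $v$.
\end{defn}

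\begin{lemma}\label{conserve}
Let $(Q,\alpha)$ be strongly connected, and suppose that its vertices of dimension at least $2$ are thick. Then every contraction is strongly connected, and each surviving vertex keeps its values $d^\pm_v$.
\end{lemma}

\begin{proof}
By duality it suffices to show that a surviving vertex $v$ keeps $d_v^+$ and has a path to $*$ in $\bar Q$. Summing over all arrows that leave $v$, loops included, we have
\begin{equation}\label{dplus}
d_v^+=\sum_{s(a)=v}\alpha_{t(a)}-\alpha_v-\ell_v+1 .
\end{equation}
Contraction does not change $\ell_v$. If an arrow outside $c$ goes from $v$ to a vertex on $c$, its term drops by $1$, and the new arrow $v\to *$ makes up for this. If $v$ is on $c$, the term of the arrow of $c$ leaving $v$ drops by $1$, and so does $\alpha_v$. Hence $d_v^+$ is unchanged.

If $v$ is off $c$, take a shortest path in $Q$ from $v$ to $c$. All its vertices but the last are off $c$, and its last arrow yields an arrow to $*$. So $v$ has a path to $*$.

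If $v$ is on $c$, then $\alpha_v\ge2$, and we use descending induction on $\alpha_v$. An arrow outside $c$ that leaves $v$ yields an arrow from $v$ to $*$ or to a vertex off $c$, and then we are done. Otherwise the only arrow leaving $v$ is the arrow $v\to w$ of $c$, and \eqref{dplus} gives $2\le d_v^+\le\alpha_w-\alpha_v+1$. So $\alpha_w>\alpha_v$. Hence $w$ survives and by induction has a path to $*$.
\end{proof}

\section{Reduced coregular settings}

The new vertex of a contraction need not be thick, so the induction allows for one exception.

\begin{lemma}\label{rooted}
Let $(Q,\alpha)$ be strongly connected with at least two vertices. Suppose that some vertex $r$ has dimension $1$ and that all other vertices are thick. Then $(Q,\alpha)$ is not coregular.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$. Among the primitive cycles through $r$ that are not loops, choose a shortest one $c$, of length $m\ge2$. The contraction along $c$ deletes $r$ and has $|\bar\alpha|=|\alpha|-m+1<|\alpha|$. If some vertex survives, then by Lemma \ref{conserve} the contraction satisfies our hypotheses with $*$ in the role of $r$. By induction it is not coregular, and by Lemma \ref{contract} neither is $(Q,\alpha)$.

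If no vertex survives, all vertices lie on $c$ and have dimension $1$. Let $c$ begin with $r\to v\to w$, where $w=r$ if $m=2$. As $v$ is thick, two distinct arrows $a_1,a_2$ enter $v$ and two distinct arrows $b_1,b_2$ leave it, none of them a loop. Both $b_i$ end in $w$, since otherwise $c$ could be shortened. For $i,j\in\{1,2\}$ we get a primitive cycle by taking $b_i$, following $c$ from $w$ until we reach $s(a_j)$, and returning to $v$ by $a_j$. Let $f_{ij}$ be the product of the coordinates of its arrows. These are four distinct invariant monomials, and
\[
f_{11}f_{22}=f_{12}f_{21}.
\]
Each $f_{ij}$ is irreducible in $\C[\iss_\alpha Q]$. Indeed, a factor is, up to a scalar, an invariant monomial, so its arrows enter each vertex as often as they leave it. No nonempty proper subset of the arrows of a primitive cycle has this property. Thus $\C[\iss_\alpha Q]$ lacks unique factorization and is not a polynomial ring.
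\end{proof}

\begin{lemma}\label{thin}
Every strongly connected coregular setting has a vertex satisfying \eqref{key}.
\end{lemma}

\begin{proof}
Suppose that all vertices are thick. A thick vertex of dimension $1$ has $o_v\ge2$, so it is not the only vertex, and its existence would contradict Lemma \ref{rooted}. Hence all dimensions are at least $2$. By \eqref{dplus} the quiver has an arrow, and so it has a primitive cycle. Contract this cycle. All vertices survive, so by Lemmas \ref{contract} and \ref{conserve} the result is coregular and satisfies the hypotheses of Lemma \ref{rooted} with $r=*$. This is a contradiction.
\end{proof}

It remains to read off what \eqref{key} says about a reduced setting.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{three} and \ref{steps} we only have to show that a reduced, strongly connected, coregular setting is one of the three in the picture. By Lemma \ref{thin} and duality we may assume that it has a vertex $v$ with
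\[
i_v+(\ell_v-1)(\alpha_v-1)\le1 .
\]
Suppose that $v$ is not the only vertex, so that $i_v\ge1$.
\begin{itemize}
\item If $\ell_v=0$, then $i_v\le\alpha_v$ and $\cR_I$ applies.
\item If $\ell_v\ge1$ and $\alpha_v=1$, then $\cR_{II}$ applies.
\item If $\ell_v\ge1$ and $\alpha_v\ge2$, then $\ell_v=i_v=1$ and $\cR_{III}$ applies.
\end{itemize}
As the setting is reduced, $v$ must be the only vertex, and $(\ell_v-1)(\alpha_v-1)\le1$. If $\alpha_v=1$, then $\ell_v=0$ because $\cR_{II}$ does not apply. If $\alpha_v\ge2$, then $\ell_v\le1$ or $\ell_v=\alpha_v=2$. These are the three settings of the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
R.~Bocklandt, \emph{Smooth quiver representation spaces}, J. Algebra \textbf{253} (2002), 296--313. Preprint version: \emph{Smooth quiver quotient varieties}, arXiv:math/0204355.

\bibitem{Bsym}
R.~Bocklandt, \emph{Symmetric quiver settings with a regular ring of invariants}, Linear Algebra Appl. \textbf{365} (2003), 25--43.

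\bibitem{BLS}
R.~Bocklandt, L.~Le Bruyn and S.~Symens, \emph{Isolated singularities, smooth orders and Auslander regularity}, arXiv:math/0207251.

\bibitem{J}
D.~Jo\'o, \emph{Complete intersection quiver settings with one dimensional vertices}, arXiv:1105.3067.

\bibitem{LBP}
L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\end{thebibliography}

\end{document}
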